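\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,booktabs}
\usepackage[T1]{fontenc}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{leftmargin=*,itemsep=0.25em,topsep=0.35em}

\newcommand{\cl}{\bm c}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{axiom}{Axiom}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\title{Juntas in Classification Aggregation\\ without Responsibility or Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A society of $n$ individuals classifies $m$ objects into $p$ categories and may give an object several categories.
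Fioravanti, Kurata and Stamatis obtain junta rules from Independence, Supportiveness and one of three further axioms.
We remove the third axiom and determine exactly which families of juntas a rule can then have.
For neutral rules that give each object at most $k$ categories, we find, for all $n$, $p$ and $k$, the least number of objects that forces the rule to contain a junta rule.
It is $n+p-2$ if $k=p$, and $\min\{n+p-2,\max\{2k+1,p+k-1\}\}$ if $k<p$.
When $p$ is large relative to $k$, the same threshold forces a nonempty junta without neutrality.
Finally, if there are at least three objects and every outcome is a union of classifications, Independence and Unanimity characterise the uniform junta rules.

\medskip
\noindent\textit{Keywords}: classification aggregation, multiple memberships, junta rules, sharp thresholds, collective rationality

\noindent\textit{JEL classification}: C02, D71
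\end{abstract}

\section{Introduction}\label{sec:intro}

Each of $n$ individuals sorts $m$ objects into $p$ categories and leaves no category empty.
Society must do the same, treating each object separately.
If it gives every object one category and respects unanimous reports, it must copy a dictator as soon as $m\geq3$ \citep{MM,CHOS}.
\citet{FKS} let society give an object several categories.
They characterise the \emph{junta rules}, under which a membership is accepted precisely when someone in a designated coalition proposes it.

Their characterisations use Independence, Supportiveness and a third axiom: Responsibility, Split Stability or Rejection Stability.
The third axiom compares outcomes across profiles and does much of the work.
Responsibility, for instance, postulates that each accepted membership has a supporter whose report alone secures it.
In the single-valued theorem, individual power is a conclusion, and nothing of this kind is assumed.
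Do juntas arise without the third axiom?

The question needs some care.
One can start from a dictatorship and add supported memberships, object by object, in any way at all.
The result still satisfies Independence and Supportiveness, so these axioms cannot force a rule to \emph{equal} a junta rule.
They may, however, force it to \emph{contain} one, in the sense that the proposals of certain individuals are always accepted.
We determine when they do, and we then recover equality from a condition on single outcomes.

Our first result assumes only Independence and Supportiveness and describes all families of juntas that can occur (Theorem~\ref{thm:hall}).
If $m\geq n+p-2$, each category has a nonempty coalition $A$ whose members can each secure it at all but fewer than $|A|$ objects.
Nothing else is forced, and with fewer objects nothing is forced at all.

This threshold grows with the population.
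In many applications, though, the number of memberships is limited: a library may allow at most three subject headings per book.
Suppose that an object receives at most $k$ categories, so that $k=1$ is the model of Maniquet and Mongin and $k=p$ is that of Fioravanti, Kurata and Stamatis.
Our main result (Theorem~\ref{thm:main}) shows that any limit $k<p$ bounds the threshold independently of the population.
Every neutral, independent and supportive rule respecting such a limit contains a junta rule if and only if
\[
m\ \geq\ \min\bigl\{\,n+p-2,\ \max\{2k+1,\ p+k-1\}\bigr\}.
\]
For $k=1$ and $n\geq3$ this is the familiar range $m\geq\max\{3,p\}$.
Without neutrality, $m\geq p+k-1$ still gives almost every category an individual who secures it at almost every object, the numbers of exceptions depending only on $k$ (Theorem~\ref{thm:nonneutral}).

Equality follows from a form of collective rationality.
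We require each accepted membership to extend to a single-valued classification made of accepted memberships.
With Independence and Unanimity, this characterises the uniform junta rules whenever $m\geq3$ (Theorem~\ref{thm:ext}).
Supportiveness, both neutrality axioms and all three axioms of \citet{FKS} then become consequences.

\subsection*{Related literature}

The model, the junta rules and their description through grills are due to \citet{FKS}.
For single-valued rules, \citet{CHOS} replace Unanimity by Citizen Sovereignty, and \citet{Fa} describes all independent rules and proves a quantitative impossibility theorem.
Filmus applies Hall's theorem to a graph between categories and objects; Theorem~\ref{thm:hall} applies it in a similar way to individuals and objects.
In algebraic language our rules are promise polymorphisms, whose triviality is studied by \citet{Fb}.

That individual power appears once alternatives outnumber voters is a classical theme of acyclic preference aggregation \citep{BD,Nak}.
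The closest analogue of Theorem~\ref{thm:hall} is the theorem of \citet{BP}, which yields a veto over many pairs without neutrality.
The number $2k+1$ enters our proofs through the standard argument for colouring a hypergraph that has no $k+1$ disjoint edges.
Most of the work in Theorem~\ref{thm:main} lies in making every report surjective without spending extra objects.

Theorem~\ref{thm:ext} is a counterpart of the oligarchy theorem of \citet{Wey}, and its proof uses decisive coalitions in the manner of \citet{KS} and \citet{MM}.
With two categories and Unanimity, it is an instance of the oligarchy theorems for incomplete judgments \citep{DL,DH}.
With more categories those theorems do not apply directly, since Independence allows a membership to depend on how its opponents divide their votes.
According to \citet{FKS}, rules returning a set of classifications are discussed by \citet[Ch.~6]{Her}; we have not consulted that chapter.

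\subsection*{Paper organisation}

Section~\ref{sec:prelim} sets out the model and a lemma used throughout.
Section~\ref{sec:juntas} gives the three results on the existence of juntas, and Section~\ref{sec:ext} the characterisation of uniform junta rules.
Section~\ref{sec:infinite} treats infinite populations, and Section~\ref{sec:conclusion} states what remains open.
The main proofs are in Appendix~\ref{app:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The population $N$ has $n\geq2$ members and is finite unless we say otherwise.
There are finite sets $X$ of $m$ objects and $P$ of $p$ categories, where $m\geq p\geq2$.
A \emph{classification} is a surjection $X\to P$, and $\C$ is the set of classifications.
A \emph{classification aggregation correspondence} (CAC) associates with each profile $\cl=(c_i)_{i\in N}\in\C^N$ nonempty sets $F(\cl)(x)\subseteq P$, $x\in X$, whose union is $P$.
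For $1\leq k\leq p$, it is \emph{$k$-bounded} if these sets never have more than $k$ elements.
We say that $F$ \emph{contains} $F'$ if $F'(\cl)(x)\subseteq F(\cl)(x)$ for all $\cl$ and $x$.

An \emph{opinion vector} is a map $\pi\colon N\to P$, and $S_r(\pi)=\pi^{-1}(r)$ is the \emph{support} of $r$.
The opinion vector of $\cl$ at $x$ is $\cl_x=(c_i(x))_{i\in N}$.
Because $m\geq p$, any opinion vector can occur at any given object.

\subsection{Basic axioms}

\begin{axiom}[Independence]
There are maps $f_x\colon P^N\to2^P\setminus\{\emptyset\}$ such that $F(\cl)(x)=f_x(\cl_x)$ for all $\cl$ and $x$.
\end{axiom}

All our results assume Independence, so we state the other axioms in terms of the maps $f_x$.
We say that $\pi$ \emph{accepts} $r$ at $x$ if $r\in f_x(\pi)$, and that it \emph{rejects} $r$ otherwise.

\begin{axiom}[Supportiveness]
For all $x$ and $\pi$, $f_x(\pi)\subseteq\pi(N)$.
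\end{axiom}

\emph{Unanimity} is the weaker requirement that $f_x(\pi)=\{r\}$ when $S_r(\pi)=N$.
\emph{Citizen Sovereignty} is weaker still: for all $x$ and $r$, some $\pi$ has $f_x(\pi)=\{r\}$.
\emph{Object Neutrality} says that $f_x$ does not depend on $x$.
\emph{Category Neutrality} says that $f_x(\sigma\circ\pi)=\sigma(f_x(\pi))$ for each permutation $\sigma$ of $P$.
A rule with both properties is \emph{neutral}.
\emph{Anonymity} says that each $f_x$ is invariant under permutations of $N$.

\subsection{The juntas of a rule}

Given coalitions $M_{x,r}$, the \emph{general junta rule} accepts $r$ at $x$ when $S_r(\cl_x)$ meets $M_{x,r}$.
If all these coalitions equal one nonempty $M$, we obtain the \emph{uniform junta rule} $J^M(\cl)(x)=\{c_i(x)\mid i\in M\}$.
Theorems~1 and~3 of \citet{FKS} state that the CACs satisfying Independence, Supportiveness and either Responsibility or Rejection Stability are the general junta rules with
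\begin{equation}\label{eq:common}
\bigcap_{r\in P}M_{x,r}\neq\emptyset\ \text{ for all }x,
\qquad
\bigcap_{x\in X}M_{x,r}\neq\emptyset\ \text{ for all }r.
\end{equation}
The coalitions in their proof make sense for any independent rule.

\begin{definition}
The \emph{junta} of an independent CAC $F$ at $(x,r)$ is
\[
M_{x,r}(F)=\{i\in N\mid r\in f_x(\pi)\text{ whenever }\pi(i)=r\}.
\]
\end{definition}

These coalitions may be empty.
They define the largest general junta rule contained in $F$.
We shall show that they are nonempty by combining rejections into a profile at which some category is never used.

\begin{lemma}\label{lem:complete}
Let $F$ be a CAC satisfying Independence and Supportiveness, and let $r\in P$.
There do not exist distinct objects $y_1,\dots,y_t$ and opinion vectors $\pi^1,\dots,\pi^t$ such that
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\pi^j$ rejects $r$ at $y_j$ for each $j$, and
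\item for each $i\in N$, the set $\{\pi^1(i),\dots,\pi^t(i)\}$ contains $r$ and has at least $t-(m-p)$ elements.
\end{enumerate}
This holds for finite and infinite $N$.
\end{lemma}

\begin{proof}
Suppose they exist, and put $c_i(y_j)=\pi^j(i)$.
Individual $i$ has yet to use at most $m-t$ categories, and $r$ is not one of them.
So $c_i$ extends to a classification that does not use $r$ on the other $m-t$ objects.
By (i) and Supportiveness, no object receives $r$ at the resulting profile, a contradiction.
\end{proof}

\section{Juntas without a third axiom}\label{sec:juntas}

\subsection{Independence and Supportiveness alone}

Consider the following condition on a family of coalitions $(M_{x,r})$:
\begin{equation}\label{eq:hall}
\text{for each $r\in P$, some nonempty $A\subseteq N$ satisfies }\ \bigl|\{x\in X\mid A\not\subseteq M_{x,r}\}\bigr|<|A|.
\end{equation}
Requiring $|A|=1$ gives the second condition in \eqref{eq:common}.

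\begin{theorem}\label{thm:hall}
\leavevmode
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $m\geq n+p-2$, the juntas of every CAC satisfying Independence and Supportiveness satisfy \eqref{eq:hall}.
\item Let $n\geq3$. A family $(M_{x,r})$ is the family of juntas of some CAC satisfying Independence and Supportiveness if and only if $m<n+p-2$ or \eqref{eq:hall} holds.
\end{enumerate}
\end{theorem}

Under Object Neutrality, the number of exceptional objects in \eqref{eq:hall} is $0$ or $m$.
If $m\geq n+p-2$, it is less than $n\leq m$, so every junta is nonempty.
Anonymity then makes every junta equal to $N$, and Supportiveness gives $F=J^N$.
In this range, Object Neutrality can therefore take the place of the third axiom in Corollary~3 of \citet{FKS}.

\begin{corollary}\label{cor:anon}
Let $m\geq n+p-2$. The only CAC satisfying Independence, Supportiveness, Anonymity and Object Neutrality is $J^N$.
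\end{corollary}

\subsection{A bounded number of memberships}

We now limit the number of categories per object.
The next example shows how a neutral rule can avoid having any junta.

\begin{example}\label{ex:star}
Let $2\leq h\leq n-1$ and $m\leq p+h-2$, and fix a committee $K=\{1,\dots,h+1\}\subseteq N$.
At each object, accept the categories proposed by members of $K$, with one exception: the category proposed by individual~$1$ needs at least three supporters in $K$.
This rule is independent, supportive and neutral.

Every object receives a category, because if individual~$1$'s proposal is rejected, some other member of $K$ has made a different one.
Suppose that $r$ is rejected at every object.
Each $i\in K\setminus\{1\}$ uses $r$ somewhere, and its supporters in $K$ must there be exactly $1$ and $i$.
Individual~$1$ thus uses $r$ at least $h$ times, which requires $m\geq h+p-1$.
Hence the rule is a CAC.

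Every support of the form $\{1,i\}$ is rejected, so all juntas are empty.
An object receives at most $\min\{h,p-1\}$ categories if individual~$1$'s proposal is rejected, and at most $h-1$ if it is accepted. \hfill$\diamond$
\end{example}

The main theorem says that this example is extremal for every choice of the parameters.
Define
\begin{equation}\label{eq:h}
h(n,p,k)=
\begin{cases}
\min\{n-1,k\}&\text{if }k\leq p-2,\\
\min\{n-1,k+1\}&\text{if }k=p-1,\\
n-1&\text{if }k=p.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\geq2$, $m\geq p\geq2$ and $1\leq k\leq p$. The following are equivalent.
\begin{enumerate}[label=(\roman*),noitemsep]
\item Every neutral $k$-bounded CAC satisfying Independence and Supportiveness contains a uniform junta rule.
\item $m\geq p+h(n,p,k)-1$.
\end{enumerate}
\end{theorem}

Any mapping that contains a uniform junta rule classifies every object and uses every category.
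So, in the range (ii), a neutral, supportive, $k$-bounded family $(f_x)$ defines a CAC \emph{if and only if} it contains some $J^M$.
When $k<p$ we have $|M|\leq k$, since $k+1$ members of $M$ could all disagree.
In particular, no such CAC is anonymous if $k<\min\{n,p\}$.

The proof supposes that the junta is empty and covers $N$ by as few rejected supports as possible.
There are at most $2k+1$ of them.
The opinion vectors that witness these rejections may make some individual repeat a category too often for Lemma~\ref{lem:complete} to apply.
We replace enough of them by rejections that the bound $k$ forces, and we choose the labels in these vectors so as to limit repetitions.

\subsection{Dropping neutrality}

Without neutrality, juntas may vary with the object and the category.
Given a $k$-bounded rule $F$, call a category $r$ \emph{anchored} if some individual belongs to $M_{x,r}(F)$ for all but at most $2k$ objects $x$.
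This is the second condition in \eqref{eq:common} with a bounded number of exceptions.

\begin{theorem}\label{thm:nonneutral}
Let $k<p$, and let $F$ be a $k$-bounded CAC satisfying Independence and Supportiveness.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $m\geq p+k-1$, fewer than $4(k+1)^4$ categories fail to be anchored.
\item If $m\geq p+2k$ and $m>2k(k+1)$, at most $k$ categories fail to be anchored.
\end{enumerate}
\end{theorem}

None of these bounds involves $n$.
We have not optimised the constant $4(k+1)^4$, but the condition on $m$ in (i) is sharp.
Indeed, Theorem~\ref{thm:hall}(i), Theorem~\ref{thm:nonneutral}(i) and Example~\ref{ex:star} together give the following.

\begin{corollary}\label{cor:nonneutral}
Suppose that $h(n,p,k)=n-1$ or $p\geq4(k+1)^4$.
Every $k$-bounded CAC satisfying Independence and Supportiveness has a nonempty junta if and only if $m\geq p+h(n,p,k)-1$.
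\end{corollary}

\section{Characterisation via Extendability}\label{sec:ext}

Suppose that three objects receive $\{a,b\}$, $\{b\}$ and $\{b\}$.
Any classification consistent with the last two decisions puts the first object in $a$.
Its membership in $b$ is therefore incompatible with the rest of the outcome.
The next axiom excludes such memberships.

\begin{axiom}[Extendability]
Whenever $r\in F(\cl)(x)$, there is $d\in\C$ with $d(x)=r$ and $d(y)\in F(\cl)(y)$ for all $y\in X$.
\end{axiom}

Equivalently, each outcome is a union of classifications, which need not have been reported by anyone.
The axiom restricts only the set of admissible outcomes.
It refers neither to individuals nor to a second profile, and every single-valued CAC satisfies it.

\begin{theorem}\label{thm:ext}
Let $m\geq p\geq2$ and $m\geq3$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item A CAC satisfies Independence, Unanimity and Extendability if and only if it is a uniform junta rule.
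\item A CAC $F$ satisfies Independence, Citizen Sovereignty and Extendability if and only if there are a nonempty $M\subseteq N$ and permutations $(\tau_i)_{i\in M}$ of $P$ such that $F(\cl)(x)=\{\tau_i(c_i(x))\mid i\in M\}$ for all $\cl$ and $x$.
\end{enumerate}
\end{theorem}

A single-valued rule has $|M|=1$, so the two parts extend the theorems of \citet{MM} and \citet{CHOS}, respectively.

No hypothesis can be omitted.
When $m=p=2$, majority voting among three individuals satisfies all the axioms.
The constant rule with value $P$ satisfies Independence and Extendability.
The rule that copies individual~$1$ and adds individual~$2$'s proposal at one fixed object satisfies Independence and Unanimity.
Finally, fix $x_0$ and $a$, and copy individual~$1$ if $c_1(x_0)=a$ and individual~$2$ otherwise.
This rule respects unanimous reports and satisfies Extendability.

\section{Infinite populations}\label{sec:infinite}

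A \emph{grill} is an upward closed family $\G$ of coalitions that contains $N$, omits $\emptyset$, and contains $A$ or $B$ whenever it contains $A\cup B$.
The \emph{uniform limiting junta rules} of \citet{FKS} are the rules $L_\G(\cl)(x)=\{r\mid S_r(\cl_x)\in\G\}$, where $\G$ is a grill.
Theorems~\ref{thm:main} and~\ref{thm:ext}(i) carry over to these rules.

\begin{theorem}\label{thm:infinite}
Let $N$ be infinite.
\begin{enumerate}[label=(\roman*),noitemsep]
\item Every neutral $k$-bounded CAC satisfying Independence and Supportiveness contains a uniform limiting junta rule if and only if $k<p$ and $m\geq\max\{2k+1,p+k-1\}$.
\item If $m\geq3$, Independence, Unanimity and Extendability characterise the uniform limiting junta rules.
\end{enumerate}
\end{theorem}

\section{Concluding remarks}\label{sec:conclusion}

Individual power over memberships need not be postulated.
It follows from Independence and Supportiveness once there are enough objects, and a limit on the number of memberships makes the required number independent of the population.
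Responsibility and the stability axioms do two further things.
They exclude rules such as Example~\ref{ex:star} below the threshold, and they exclude memberships that no junta member proposes.
Extendability achieves both through a restriction on outcomes.

One range remains unsettled.
The threshold $p+h(n,p,k)-1$ is exact for all neutral rules.
Without neutrality, it is exact under the assumptions of Corollary~\ref{cor:nonneutral}, and for $k=1$ by the single-valued theorems.
When $2\leq k<p<4(k+1)^4$ and $h(n,p,k)<n-1$, we have only the sufficient conditions of Theorems~\ref{thm:hall}(i) and~\ref{thm:nonneutral}(ii).
We do not know whether, in that range, a non-neutral rule can have all its juntas empty at the threshold.

\appendix

\section{Proofs}\label{app:proofs}

We use four standard facts about finite graphs \citep[see][]{Die}.
\begin{itemize}[noitemsep]
\item \emph{Hall.} A bipartite graph has a matching covering one side if and only if every subset $A$ of that side has at least $|A|$ neighbours.
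\item \emph{K\H onig.} A bipartite graph of maximum degree at most $k$ has a proper edge colouring with $k$ colours.
\item \emph{Euler.} A multigraph can be oriented so that each vertex of degree $d$ has in-degree at least $\lfloor d/2\rfloor$. (Join the vertices of odd degree to a new vertex and follow Euler tours.)
\item \emph{Tur\'an.} A graph with $v$ vertices and at most $Dv$ edges has an independent set of size at least $v/(2D+1)$.
\end{itemize}

\subsection*{Proof of Theorem~\ref{thm:hall}}

By Hall's theorem, \eqref{eq:hall} fails for $r$ exactly when there are distinct objects $(y_i)_{i\in N}$ with $i\notin M_{y_i,r}$.

\medskip\noindent(i)
Suppose that such objects exist for the juntas of $F$.
For each $i$, choose $\pi^i$ with $\pi^i(i)=r$ that rejects $r$ at $y_i$.
Take a minimal subfamily of these vectors whose supports for $r$ cover $N$, and let $t$ be its size.
If $t\leq n-1$, then $t-(m-p)\leq1$, contradicting Lemma~\ref{lem:complete}.

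If $t=n$, minimality gives each vector an individual who supports $r$ in that vector only.
These $n$ individuals are distinct, so everyone uses $r$ exactly once.
Everyone therefore uses at least $2\geq n-(m-p)$ categories, again contradicting Lemma~\ref{lem:complete}.

\medskip\noindent(ii)
Necessity is (i).
For sufficiency, choose a category $s(r)\neq r$ for each $r$.
Let $f_x(\pi)$ consist of all supported categories, except that $r$ is rejected when some $i\notin M_{x,r}$ proposes $r$ and everybody else proposes $s(r)$.
In that case $s(r)$ has $n-1\geq2$ supporters and is accepted.
Outcomes are thus nonempty, the rule is independent and supportive, and its juntas are the $M_{x,r}$.

Suppose that some profile leaves $r$ unused.
Each $i$ proposes $r$ at some object $y_i$.
As $r$ is rejected there, $i\notin M_{y_i,r}$ and everybody else proposes $s(r)$ at $y_i$.
The $y_i$ are therefore distinct, so \eqref{eq:hall} fails.
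Moreover, each report uses only $r$ and $s(r)$ on these $n$ objects, so $m-n\geq p-2$.
This contradicts the hypothesis of (ii). \qed

\subsection*{Proof of Theorem~\ref{thm:main}}

Let $F$ be neutral, independent and supportive.
An opinion vector is a partition of $N$ into at most $p$ nonempty \emph{blocks}, labelled by distinct categories.
By neutrality, whether the label of a block is accepted depends only on the partition and the block.
We may thus speak of accepted and rejected blocks.
Call a coalition \emph{weak} if it is contained in a rejected block of some partition.

\begin{lemma}\label{lem:cover}
Let $N$ be finite or infinite, $k<p$ and $m\geq\max\{2k+1,p+k-1\}$.
If $F$ is a neutral $k$-bounded CAC satisfying Independence and Supportiveness, then $N$ is not a union of finitely many weak coalitions.
\end{lemma}

\begin{proof}
Suppose otherwise, and partition $N$ into the least possible number $t$ of weak coalitions, called \emph{cells}.
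By minimality, the union of two cells is not weak.
Hence
\begin{equation}\label{eq:pairs}
\text{a block that contains two cells is always accepted.}
\end{equation}
If $t\geq2k+2$, we could partition $N$ into $k+1\leq p$ accepted blocks.
So $t\leq2k+1\leq m$.

Fix $r\in P$.
A \emph{witness} for a cell is a vector that rejects $r$ although the whole cell supports it.
Every cell has a witness.
We construct $t$ vectors that reject $r$ and satisfy condition (ii) of Lemma~\ref{lem:complete}.
Placing them at any $t$ objects gives a contradiction.

If $t\leq m-p+1$, one witness for each cell suffices.
So assume $t\geq m-p+2\geq k+1$, and write
\[
t=k+1+u,\qquad e=k-u,\qquad\text{so that }0\leq u\leq k\text{ and }t=2u+e+1.
\]
A block consisting of one cell is a \emph{single}, and a block consisting of two cells is a \emph{pair}.

\medskip\noindent\textit{Case 1: $m\geq p+k$.}
Here $u\geq1$, and it suffices that everyone use $r$ and $u$ other categories.

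Start with all cells unmarked and repeat the following step $2u+1$ times.
Take $e+1$ unmarked cells as singles and arrange the other $2u$ cells in pairs.
This partition has $k+1$ blocks, so some block is rejected.
By \eqref{eq:pairs} it is a single; mark one rejected single.
Enough unmarked cells are available at each step, since $t-2u=e+1$.

In each of these $2u+1$ partitions, give the label $r$ to the cell marked at that step.
Take a witness for each of the $e$ cells that stay unmarked.
However the remaining blocks are labelled, we obtain $t$ vectors that reject $r$, and everyone uses $r$ in one of them.

It remains to label the other $k$ blocks of each partition.
Form a multigraph on the cells with one edge for each occurrence of a pair, and orient it as in Euler's fact.
Let each pair be \emph{represented} by the head of its edge, and each unlabelled single by itself.
A cell lies in an unlabelled block in at least $2u$ partitions.
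If it occurs $a$ times as an unlabelled single and $d$ times in a pair, it is a representative at least $a+\lfloor d/2\rfloor\geq u$ times.

Join each cell to exactly $u$ partitions in which it is a representative.
This bipartite graph has maximum degree at most $k$.
By K\H onig's theorem, its edges can be properly coloured with $k$ categories other than $r$.
Give each corresponding block the colour of its edge, and complete the labelling of each partition injectively.
Every cell now uses $u$ different categories other than $r$, as required.

\medskip
In the remaining cases $m=p+k-1$, and so $p\geq k+2$.
We need everyone to use $r$ and $u+1$ other categories.

\medskip\noindent\textit{Case 2: $m=p+k-1$ and $u=0$.}
Take witnesses for the cells $Q_1,\dots,Q_{k+1}$.
Let $S_j\supseteq Q_j$ be their supports for $r$, and put $I=\bigcap_jS_j$.
If $I=\emptyset$, we are done.

Otherwise consider the partition into $I$ and the sets $Q_j\setminus I$.
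None of these sets is empty, because $Q_j\subseteq I$ would make $Q_j\cup Q_l\subseteq S_l$ weak for $l\neq j$.
There are $k+2\leq p$ blocks, so at least two are rejected, and one of them is some $Q_j\setminus I$.
Replace the $j$th witness by a labelling of this partition in which $Q_j\setminus I$ has the label $r$.
Everyone still uses $r$, since the other witnesses cover $I$.
An individual using $r$ in all $k+1$ vectors would belong to $(Q_j\setminus I)\cap\bigcap_{l\neq j}S_l$, which is empty.
So everyone also uses a second category.

\medskip\noindent\textit{Case 3: $m=p+k-1$ and $u\geq1$.}
Start with all cells unmarked.
For $j=1,\dots,u$, form a partition $\Pi_j$ by taking $e+3$ unmarked cells as singles and arranging the other $2u-2$ cells in pairs.
It has $k+2$ blocks, so at least two singles are rejected.
Mark two of them, $a_j$ and $b_j$.
Exactly $e+3$ cells are unmarked before step $u$.
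Thus every step is possible, and the $e+1$ cells left unmarked at the end are singles of $\Pi_u$.

Let $\Pi_0$ consist of these $e+1$ singles and the pairs $a_j\cup b_j$.
It has $k+1$ blocks, so some single $z$ is rejected.
We shall use the following $t$ vectors:
\begin{itemize}[noitemsep]
\item a labelling $\pi^0$ of $\Pi_0$ in which $z$ has the label $r$;
\item for $j=1,\dots,u$, labellings $\alpha^j$ and $\beta^j$ of $\Pi_j$ in which $a_j$ and $b_j$, respectively, have the label $r$;
\item witnesses for the $e$ unmarked cells other than $z$.
\end{itemize}
All of them reject $r$, and everyone uses $r$ in one of them.

Identify $k+1$ categories other than $r$ with $\Z_{k+1}$.
Number the blocks of $\Pi_0$ bijectively by $\Z_{k+1}$, giving $0$ to $z$.
Give $1$ to another single $w$ if $e\geq1$, and to $a_u\cup b_u$ if $e=0$.
For a cell $Q$, let $\varphi(Q)$ be the number of its block.
In $\pi^0$, label each block other than $z$ by its number.

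Fix $j\geq1$.
The pairs of $\Pi_0$ and of $\Pi_j$ form two matchings on the cells, so their union is bipartite.
Split the cells into classes $A_j$ and $B_j$, neither of which contains both cells of such a pair.
Since $a_j\cup b_j$ is a pair of $\Pi_0$, we may assume $b_j\in A_j$ and $a_j\in B_j$.
For $j=u$, the cell $z$ is in no pair of either partition, and neither is $w$ when it exists; we put them in $B_u$.

In $\alpha^j$, give the block of each $Q\in A_j$ the label $\varphi(Q)+j$.
The cells of $A_j$ lie in distinct blocks of $\Pi_j$, have distinct values of $\varphi$, and differ from $a_j$.
So this partial labelling is injective and extends to all $k+1$ blocks other than $a_j$.
Define $\beta^j$ in the same way from $B_j$.

Every cell $Q\neq z$ now uses $\varphi(Q),\varphi(Q)+1,\dots,\varphi(Q)+u$, which are distinct because $u\leq k$.
The cell $z$ uses $1,\dots,u$, the last of these in $\beta^u$.
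We finish by making it use the further category $u+1\in\Z_{k+1}$ in $\alpha^u$.

If $e\geq1$, the only cell with $\varphi=1$ is $w\in B_u$.
The partial labelling of $\alpha^u$ thus leaves both the label $u+1$ and the block $z$ free, and we choose an extension that matches them.
If $e=0$, then $u=k$, and $b_u$ has the label $u+1$ in $\alpha^u$.
Change the label of $z$ to $u+1$ as well.
The blocks of the new vector are $a_u$ and $k$ pairs.
The pairs are accepted by \eqref{eq:pairs}, so $r$ is still rejected.
\end{proof}

We now prove the theorem, writing $h=h(n,p,k)$.
Suppose that $m\geq p+h-1$.
By neutrality, all juntas of $F$ equal one coalition $M$, and we must show that $M\neq\emptyset$.
If $h=n-1$, this was observed after Theorem~\ref{thm:hall}.
Otherwise \eqref{eq:h} gives $k<p$ and $m\geq\max\{2k+1,p+k-1\}$.
Since $N$ is finite, Lemma~\ref{lem:cover} shows that some $\{i\}$ is not weak, which means that $i\in M$.

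Conversely, suppose that $m\leq p+h-2$.
Then $2\leq h\leq n-1$, and Example~\ref{ex:star} gives a neutral, independent and supportive CAC whose juntas are empty.
It is $k$-bounded: this is trivial for $k=p$, and for $k<p$ both $\min\{h,p-1\}$ and $h-1$ are at most $k$. \qed

\subsection*{Proof of Theorem~\ref{thm:nonneutral}}

Let $E$ be the set of categories that are not anchored.
An \emph{$r$-witness} for a coalition $Q$ at $x$ is a vector $\pi$ with $Q\subseteq S_r(\pi)$ that rejects $r$ at $x$.
Call $Q$ \emph{$r$-weak} if it has $r$-witnesses at $2k+1$ or more objects.
For $r\in E$, every singleton is $r$-weak.

\begin{claim}\label{cl:cells}
If $m>2k(k+1)$, there are a set $G\subseteq E$ with $|G|\geq|E|-k$ and a partition of $N$ into $t\leq2k+1$ nonempty cells, each of which is $r$-weak for every $r\in G$.
\end{claim}

\begin{proof}
Repeat the following step for as long as possible.
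Among the unused individuals, choose an inclusion-minimal nonempty coalition that fails to be $s$-weak for some unused $s\in E$.
Declare this coalition and one such $s$ used.

Suppose that $k+1$ steps are possible, giving disjoint coalitions $A_j$ and distinct categories $s_j$.
Each $A_j$ has $s_j$-witnesses at no more than $2k$ objects.
Since $m>2k(k+1)$, there is an object at which none of them has one.
If each $A_j$ proposes $s_j$ there, $k+1$ categories are accepted, which is impossible.

So there are at most $k$ steps.
Let $G$ be the set of unused categories of $E$.
Each chosen coalition has at least two members; split it into two nonempty cells.
By minimality, both are $r$-weak for all $r\in G$.
The unused individuals, if any, form one more cell, which is $r$-weak for all $r\in G$ because the process has stopped.
\end{proof}

\noindent(ii)
If $|E|>k$, take $r\in G$ and choose $r$-witnesses for the $t$ cells at distinct objects.
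Since $t-(m-p)\leq1$, this contradicts Lemma~\ref{lem:complete}.

\medskip\noindent(i)
Suppose that $|E|\geq4(k+1)^4$.
Then $m\geq p>2k(k+1)$, so Claim~\ref{cl:cells} applies.
Say that a cell $Q$ is \emph{locked} for $r\in G$ if there are $Y\subseteq X$ and $H\subseteq P\setminus\{r\}$, with $|Y|\leq2k$ and $|H|\leq2k(k+1)$, such that
\[
r\in f_x(\pi)\quad\text{whenever}\quad x\notin Y,\quad S_r(\pi)=Q,\quad |\pi(N)|\leq k+2,\quad \pi(N)\cap H=\emptyset.
\]

We first show that each $r\in G$ has at least $k$ locked cells.
Suppose that it has $\ell\leq k-1$.
For each unlocked cell $Q$ in turn, choose an object and a vector that rejects $r$ there, has $S_r=Q$ and uses at most $k+2$ categories.
In doing so, avoid the objects and the categories other than $r$ that were used earlier.
This is possible because $Q$ is unlocked and at most $2k$ objects and $2k(k+1)$ such categories have been used.
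On these $t-\ell$ vectors nobody repeats a category.
Add $r$-witnesses for the locked cells at further distinct objects.
Everyone then uses $r$ and at least $t-\ell\geq t-(m-p)$ categories in all, contradicting Lemma~\ref{lem:complete}.

For each $r\in G$, fix $k$ locked cells together with their sets $Y$ and $H$.
Let $H(r)$ be the union of these sets $H$, so that $|H(r)|\leq D=2k^2(k+1)$.
Join $r,s\in G$ if $s\in H(r)$ or $r\in H(s)$.
This graph has at most $D|G|$ edges, and
\[
|G|\geq4(k+1)^4-k>(k+1)(2D+1).
\]
By Tur\'an's bound, it has an independent set $\{r_0,r_1,\dots,r_{k+1}\}$ of size $k+2$.

Choose distinct cells $B_1,\dots,B_k$, where $B_j$ is one of the $k$ cells fixed for $r_j$, and let $Y_j$ be the associated set of objects.
Take $r_0$-witnesses for $B_1,\dots,B_k$ at $k$ distinct objects, and let $I$ be the intersection of their supports for $r_0$.
Define $\rho$ to be $r_j$ on $B_j$ for $1\leq j\leq k$.
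Outside these cells, let $\rho$ be $r_{k+1}$ on $I$ and $r_0$ off $I$.

As $m>2k^2+k$, some object $y$ lies outside all the $Y_j$ and carries none of the $k$ witnesses.
The locks give $r_1,\dots,r_k\in f_y(\rho)$, so $\rho$ rejects $r_0$ at $y$.
In the $k+1$ vectors formed by the witnesses and $\rho$, everyone uses $r_0$ and nobody uses it throughout.
Everyone thus uses at least $2\geq(k+1)-(m-p)$ categories, contradicting Lemma~\ref{lem:complete}. \qed

\subsection*{Proof of Theorem~\ref{thm:ext}}

The rules in the statement are independent, and their outcomes are unions of the classifications $c_i$ or $\tau_i\circ c_i$, $i\in M$.
The rule $J^M$ is unanimous, and the rule in (ii) returns $\{r\}$ when each $i\in M$ proposes $\tau_i^{-1}(r)$.
This proves the ``if'' parts.

For the converses, we use Extendability in the following form.
\begin{itemize}
\item[(T)] Let $Y\subseteq X$ and $T\subseteq P$ have the same size. If, at some profile, no object outside $Y$ receives a category in $T$, then the objects in $Y$ receive only categories in $T$.
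\end{itemize}
Indeed, every classification made of accepted memberships must map $Y$ onto $T$.

\medskip\noindent(i)
Call a coalition $U$ \emph{decisive} if $U\subseteq S_r(\pi)$ implies $f_x(\pi)=\{r\}$ for all $x$, $r$ and $\pi$.
The empty coalition is not decisive.

\begin{claim}\label{cl:decisive}
If $U$ is decisive, then $f_x(\pi)\subseteq\pi(U)$ for all $x$ and $\pi$.
\end{claim}

\begin{proof}
Let $T=\pi(U)$; we may assume $T\neq P$.
Choose $Y\ni x$ with $|Y|=|T|$ and a surjection $g\colon X\setminus Y\to P\setminus T$.
For $i\in U$, let $c_i$ extend $g$ and map $Y$ onto $T$, with $c_i(x)=\pi(i)$.
For $i\notin U$, take any classification with $c_i(x)=\pi(i)$.
Each $y\notin Y$ receives $\{g(y)\}$, so (T) applies.
\end{proof}

By Unanimity $N$ is decisive, so $F$ is supportive.
Next, for distinct objects $x$ and $y$,
\begin{equation}\label{eq:transfer}
r\notin f_x(\pi)\ \text{ and }\ S_r(\rho)=N\setminus S_r(\pi)\quad\Longrightarrow\quad f_y(\rho)=\{r\}.
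\end{equation}
To see this, place $\pi$ at $x$ and $\rho$ at $y$.
Everyone has used $r$ and one other category, so the profile can be completed without using $r$ again.
No object other than $y$ receives $r$, and (T) applies with $T=\{r\}$.
If $m>p$, the same argument works under the weaker hypothesis $S_r(\rho)\supseteq N\setminus S_r(\pi)$.

Say that $A$ \emph{wins} at $(x,r)$ if $f_x(\rho)=\{r\}$ whenever $S_r(\rho)=A$.
In that case, for $s\neq r$, the vector equal to $r$ on $A$ and $s$ elsewhere rejects $s$ at $x$.
By \eqref{eq:transfer}, $A$ wins at $(y,s)$ for all $y\neq x$ and $s\neq r$.
Since $m\geq3$, two such steps reach every $(y,r)$, and three reach all remaining pairs.
So there is a single family $\F$ of winning coalitions.
It contains $N$ and omits $\emptyset$, and \eqref{eq:transfer} gives
\begin{equation}\label{eq:reject}
r\notin f_x(\pi)\quad\Longrightarrow\quad N\setminus S_r(\pi)\in\F.
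\end{equation}

\begin{claim}\label{cl:filter}
The family $\F$ is closed under supersets and finite intersections, and the converse of \eqref{eq:reject} holds.
\end{claim}

\begin{proof}
Let $A\in\F$ and $A\subseteq B$.
If $p\geq3$, label $A$, $B\setminus A$ and $N\setminus B$ by distinct categories $s$, $s'$ and $r$.
The outcome is $\{s\}$, so \eqref{eq:reject} gives $B\in\F$.
If $p=2$, then $m>p$, and we apply the stronger form of \eqref{eq:transfer} to the vector equal to $s$ on $A$ and $r$ elsewhere.
Thus $\F$ is closed under supersets, and its members are decisive.
Claim~\ref{cl:decisive} now gives the converse of \eqref{eq:reject}.

Let $A,B\in\F$.
Take distinct objects $x,y,z$ and distinct categories $r,s$.
Choose a profile in which everyone uses $r$ exactly once: the members of $N\setminus A$ at $x$, those of $A\setminus B$ at $y$, and those of $A\cap B$ at $z$.
Since $m\geq p$, we may also require everyone outside $A\cap B$ to assign $z$ to $s$.
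The support of $r$ misses $A$ at $x$, misses $B$ at $y$, and is empty at objects other than $x,y,z$.
So no object other than $z$ receives $r$.
By (T), $s$ is rejected at $z$, and \eqref{eq:reject} gives $A\cap B\in\F$.
\end{proof}

We have shown that $\F$ is a filter and that
\begin{equation}\label{eq:filter}
f_x(\pi)=\{r\in P\mid N\setminus S_r(\pi)\notin\F\}.
\end{equation}
As $N$ is finite, $\F$ consists of the supersets of a nonempty coalition $M$, and \eqref{eq:filter} says that $F=J^M$.

\medskip\noindent(ii)
It suffices to find permutations $(\sigma_i)_{i\in N}$ of $P$ such that $f_x((\sigma_i(s))_{i\in N})=\{s\}$ for all $x$ and $s$.
Part (i) then applies to the rule $\cl\mapsto F((\sigma_i\circ c_i)_{i\in N})$, and we take $\tau_i=\sigma_i^{-1}$.
Put $d=m-p+1$, so that $1\leq d\leq m-1$.

\begin{claim}\label{cl:saturate}
Let $|Y|=d$ and $z\notin Y$, and let $f_x(\pi^x)=\{s\}$ for each $x\in Y$.
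If no individual proposes the same category in $\rho$ and in all the $\pi^x$, then $s\notin f_z(\rho)$.
\end{claim}

\begin{proof}
Place the $\pi^x$ on $Y$ and $\rho$ at $z$.
Everyone has used at least two categories and $p-2$ objects remain, so this extends to a profile.
Apply (T) to $X\setminus Y$ and $P\setminus\{s\}$.
\end{proof}

Fix a set $Y_0$ of $d$ objects.
By Citizen Sovereignty, choose $\pi^{x,s}$ with $f_x(\pi^{x,s})=\{s\}$ for $x\in Y_0$ and $s\in P$.
Say that $s$ \emph{excludes} a category $a$ for $i$ if $\pi^{x,s}(i)=a$ for all $x\in Y_0$.
Each $s$ excludes at most one category for $i$.

Let $K$ be the set of individuals for whom every category is excluded by some $s$.
For $i\in K$, sending $s$ to the category it excludes defines a permutation $\sigma_i$.
For $i\notin K$, let $\sigma_i$ be the identity, and let $v^0(i)$ be a category that no $s$ excludes.
For $v\in P^{N\setminus K}$, let $[s,v]$ be the vector equal to $\sigma_i(s)$ at $i\in K$ and to $v$ elsewhere.
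Call $v$ \emph{good} at $y$ if $f_y([s,v])=\{s\}$ for all $s$.

Applying Claim~\ref{cl:saturate} to $Y_0$ and each $s'\neq s$ shows that $v^0$ is good at every $y\notin Y_0$.
In particular, for each $s$, every object has a vector with outcome $\{s\}$ that equals $\sigma_i(s)$ at all $i\in K$.
Consequently, if $v$ is good at $y$ and $v'$ differs from $v$ in every coordinate, then $v'$ is good at every $z\neq y$.
This follows from Claim~\ref{cl:saturate} for each $s'\neq s$, with $\rho=[s,v']$ and a set $Y$ that contains $y$ but not $z$.
We use $[s',v]$ at $y$ and the vectors just mentioned at the other objects of $Y$.

If $p\geq3$, two such steps show that every $v$ is good at every object.
If $p=2$, repeated steps show that $v^0$ and its opposite are good at every object.
Here $d=m-1\geq2$, so in Claim~\ref{cl:saturate} we can use $v^0$ at one object of $Y$ and its opposite at the others.
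Again every $v$ is good at every object.
Taking $v$ constantly equal to $s$ gives $f_x((\sigma_i(s))_{i\in N})=\{s\}$. \qed

\subsection*{Proof of Theorem~\ref{thm:infinite}}

(i)
Suppose that $k<p$ and $m\geq\max\{2k+1,p+k-1\}$.
Let $\G$ consist of the coalitions that cannot be covered by finitely many weak coalitions.
Lemma~\ref{lem:cover} gives $N\in\G$, and the other properties of a grill are immediate.
A rejected support is empty or weak, so $F$ contains $L_\G$.

Otherwise, take $h=k$ if $k\leq p-2$, $h=k+1$ if $k=p-1$, and $h=m-p+2$ if $k=p$.
Then $h\geq2$ and $m\leq p+h-2$, so Example~\ref{ex:star} defines a neutral, independent, supportive, $k$-bounded CAC on $N$.
The $h$ supports $\{1,i\}\cup(N\setminus K)$, $i\in K\setminus\{1\}$, are all rejected, and their union is $N$.
Every grill contains one of them, so this CAC contains no $L_\G$.

\medskip\noindent(ii)
The derivation of \eqref{eq:filter} did not use finiteness.
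Since $\F$ is a filter, $\G=\{S\mid N\setminus S\notin\F\}$ is a grill, and $F=L_\G$.

Conversely, $L_\G$ is independent and unanimous.
Its outcomes are nonempty because the finitely many supports at an object cover $N$.
If $S_r(\cl_x)\in\G$, partition this coalition according to its members' complete reports.
There are finitely many parts, so one of them belongs to $\G$.
Its common report assigns $x$ to $r$ and consists of accepted memberships.
Hence $L_\G$ is a CAC satisfying Extendability. \qed

\end{document}
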